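\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MOD}{\ensuremath{\mathrm{MOD}}}
\newcommand{\cE}{\textup{(E)}}
\newcommand{\cEm}{\textup{(E$_m$)}}
\newcommand{\cT}{\textup{(T)}}
\newcommand{\cCm}{\textup{(C$_m$)}}
\newcommand{\cS}{\textup{(S)}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{\textsf{#1}}}

\title{An algebraic classification of regular languages by the size of modular and threshold circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many gates are needed to recognize a regular language when gates have unbounded fan-in and are able to count. For circuits with AND, OR, NOT and $\MOD_m$ gates, we prove that there are exactly four possibilities: the size is constant, logarithmic up to a factor $\log\log n$, $\Theta(\sqrt n)$ or $\Theta(n)$. The third one, which is the complexity of $a^*b^*$, does not occur without modular gates. For threshold circuits with polynomial weights, we prove a gap: a regular language either has circuits of size $O(\log n\log\log n)$ or needs size $\Omega(n/\log n)$, and the latter bound is attained. In both models, the answer is given by decidable conditions on the idempotents of the syntactic monoid.

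G\"oller and Manuel recently classified the regular languages for Boolean gates and left modular and threshold gates open. Our two theorems apply to all regular languages. We complete them with a gap theorem for arbitrary real weights, which applies to languages with a neutral letter.
\end{abstract}

\section{Introduction}

\head{Context.} Every regular language has Boolean circuits of linear size and logarithmic depth. Whether it has cheaper circuits can often be read from its syntactic morphism. The model for such results is the theorem of Barrington, Compton, Straubing and Th\'erien~\cite{bcst}, which describes the regular languages in $\mathrm{AC}^0$. Later, Kouck\'y, Pudl\'ak and Th\'erien~\cite{kpt} characterized the regular languages with a neutral letter that have $\mathrm{AC}^0$ or $\mathrm{ACC}^0$ circuits with linearly many wires. Cadilhac and Paperman~\cite{cp} removed the hypothesis of a neutral letter for $\mathrm{AC}^0$. These characterizations are effective, and each reduces the lower bounds for infinitely many languages to a few algebraic patterns.

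\head{Sublinear size.} When the fan-in is unbounded and only \emph{gates} are counted, a circuit may be much smaller than its input. One OR gate recognizes $A^*aA^*$, for instance. G\"oller and Manuel~\cite{gm1,gm2} classified the regular languages for this measure, with AND and OR gates and no restriction on the depth. They obtained a trichotomy: the size is constant, or lies between $\log n$ and $\log n\log\log n$, or is linear. In the introduction of~\cite{gm2}, they single out modular and threshold gates as a case that remains to be understood. This is the problem that we address.

\head{Modular and threshold gates.} Lower bounds for these gates are known for particular functions. For example, the inner product modulo~$2$ needs linearly many threshold gates~\cite{gt}. More generally, small circuits give cheap two-party protocols, and the communication complexity of regular languages was classified by Tesson and Th\'erien~\cite{tt}. However, this does not settle the question. The language $c^*a\{a,b,c\}^*$ has logarithmic communication complexity, and we shall see that it needs $\Omega(n/\log n)$ threshold gates of polynomial weight. Nor is it true that counting gates only add counting languages. They give the star-free language $a^*b^*$ sublinear circuits, which it does not have with Boolean gates.

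\head{Contributions.} We prove that, for every $m\geq 2$, circuits with $\MOD_m$ gates divide the regular languages into \emph{four} classes. The size is constant, or lies between $\log n$ and $\log n\log\log n$, or is $\Theta(\sqrt n)$, or is $\Theta(n)$. For threshold gates with polynomial weights, we prove that the size is either $O(\log n\log\log n)$ or $\Omega(n/\log n)$. All these classes are decidable. The two models turn out to be governed by the same condition: a regular language has almost logarithmic threshold circuits exactly when it has sublinear circuits with $\MOD_m$ gates for some~$m$.

This condition, which we call \emph{exchange}, concerns the monoids $eMe$ attached to the idempotents $e$ of the syntactic monoid $M$. Roughly, it says that two letters occurring together in an idempotent factor may be exchanged \emph{anywhere} in the word. We show that a language with this property is insensitive to everything in a word except letter counts and a bounded number of distinguished positions. These are the positions where the word switches from one set of letters to another. The remaining task is to find these positions and to certify that there are no others. Threshold gates do so with a few moments. Modular gates need about $\sqrt n$ sums, and we show that no method does better.

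Finally, we consider threshold gates with arbitrary real weights. Here we only treat languages with a neutral letter. We prove that the size is either $O(\log^2 n)$ or $\Omega(n/\log n)$.

\head{Organization of the paper.} Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:loops} defines the algebraic conditions. Section~\ref{sec:sketch} presents sketches, which are our tool for lower bounds. We state and prove the classification in Section~\ref{sec:main}. Real weights are the subject of Section~\ref{sec:real}.

\section{Preliminaries}\label{sec:prelim}

We work over a finite alphabet $A$. The positions of a word $w$ are $1,\dots,|w|$. We write $w_i$ for the letter at position $i$ and $w[i,j)$ for the factor $w_i\cdots w_{j-1}$. Logarithms are in base~$2$.

\head{Monoids.} Throughout the paper, $L\subseteq A^*$ is a regular language and $\alpha:A^*\to M$ is its syntactic morphism. Hence $M$ is finite, and $\alpha(w)=\alpha(w')$ if and only if $xwy\in L\Leftrightarrow xw'y\in L$ for all $x,y\in A^*$. We fix $\omega\geq1$ such that $s^\omega$ is idempotent for every $s\in M$. If $e$ is idempotent, then $eMe$ is a monoid with identity $e$. We use the fact that if a product equals the identity of a finite monoid, then all its factors are invertible.

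The sets $\alpha(A^j)$ are the powers of one element of a finite monoid. As in~\cite{bcst}, we may therefore fix $d\geq1$ such that $\alpha(A^d)=\alpha(A^{2d})$. \emph{The symbol $\equiv$ denotes congruence modulo $d$}, unless another modulus is indicated. By the choice of $d$, if $|x|\geq d$ and $j\geq0$, there is a word of length $|x|+jd$ with the same image as $x$. Replacing $x$ by such a word is called \emph{padding} $x$. All constants in asymptotic notation may depend on $L$ and on the modulus $m$ below.

\head{Circuits.} We follow the conventions of~\cite{gm2}. A circuit for length $n$ has an input ``$w_i\in C$'' for every position $i$ and every $C\subseteq A$. In particular, the constants are inputs. The fan-in and the depth are unbounded, and parallel wires are allowed. The \emph{size} is the number of gates other than inputs. The size of a family $(\mathcal C_n)_n$ is the function that maps $n$ to the largest size among $\mathcal C_1,\dots,\mathcal C_n$. Families need not be uniform. We say that $L$ \emph{needs} size $\Omega(f)$ if every family recognizing $L$ has size $\Omega(f)$.

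Let $m\geq2$. A \emph{$\MOD_m$ circuit} has AND, OR, NOT and $\MOD_m$ gates. The latter test whether the number of incoming wires carrying $1$ is a multiple of $m$. Thus, one gate tests any linear congruence modulo a divisor of $m$.

A \emph{threshold circuit} has gates that test an inequality $\sum_j\lambda_jy_j\geq\theta$ on their incoming bits $y_j$. AND, OR and NOT are special cases. A family has \emph{polynomial weights} if the $\lambda_j$ are integers of absolute value $n^{O(1)}$. Recall that $\ell$ threshold gates compute the binary digits of an integer linear form with values in $[0,2^\ell)$. The digits are found from the most significant one: each gate compares a power of $2$ with the form, from which the digits already known are subtracted.

\section{Loops}\label{sec:loops}

A \emph{loop} is a nonempty word $z$ such that $|z|\equiv0$ and $\alpha(z)$ is idempotent. Let $z=au$ be a loop with first letter $a$. For $b\in A$, we define
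\[
  z\langle b\rangle=z\,bu\,z .
\]
This is the word $zzz$ in which the first letter of the middle copy is replaced by $b$. If $e=\alpha(z)$, then $\alpha(z\langle b\rangle)\in eMe$. We say that $z$ \emph{mixes $a$ with $b$} if $b$ occurs in $z$ at a position $i\equiv1$. We now define three properties of $\alpha$.

\head{Exchange.} Condition \cE{} holds when, for every loop $z$ mixing a letter $a$ with a letter $b$, the elements $e=\alpha(z)$ and $g=\alpha(z\langle b\rangle)$ satisfy
\begin{align}
  g^\omega&=e, \label{eq:e1}\\
  \alpha(xay)\,g&=\alpha(xby)\,e &&\text{whenever $|x|\geq d$ and $|y|\equiv-1$,}\label{eq:e2}\\
  g\,\alpha(yax)&=e\,\alpha(ybx) &&\text{whenever $|x|\geq d$ and $|y|\equiv0$.}\label{eq:e3}
\end{align}
The first equation says that $g$ is invertible in $eMe$. The other two say that a letter $b$ outside the loop may be turned into $a$, provided that an $a$ inside the loop is turned into $b$. Condition \cEm{} holds when \cE{} holds and, moreover, $g^m=e$ for all such loops. Note that \cE{} implies \cEm{} for $m=2\omega$.

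\head{Transfer.} Condition \cT{} holds when, for all loops $z,z'$ and every word $y$ such that $|y|\equiv0$,
\begin{equation}\label{eq:t}
  \alpha(z\,y\,z')=\alpha\bigl(z\langle b\rangle^\omega\,y\,z'\bigr),\qquad\text{where $b$ is the first letter of $z'$.}
\end{equation}
Thus, a letter that occurs in a later loop may be introduced into an earlier one.

\head{Commutation.} Condition \cCm{} holds when, for all $j\leq m+2$ and all words $x_0,\dots,x_j$ of length at least $d$ such that $|x_i|\equiv-1$ for $0<i<j$, the element
\[
  \alpha(x_0c_1x_1\cdots c_jx_j)\qquad(c_1,\dots,c_j\in A)
\]
depends only on the set $\{c_1,\dots,c_j\}$ and on the number of occurrences of each letter among $c_1,\dots,c_j$, modulo $m$.

\begin{lemma}\label{lem:dec}
Given $\alpha$ and $m$, conditions \cE, \cEm, \cT{} and \cCm{} are decidable.
\end{lemma}

\begin{proof}
Each quantified word matters only through its image, its length modulo $d$, whether this length is at least $d$, and the letters that it carries at each residue modulo $d$. For a loop $au$, we consider these data for $u$, together with $a$. A finite automaton computes them, so we may list their possible values and check the equations.
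\end{proof}

\section{Sketches}\label{sec:sketch}

A small circuit learns little about its input, and what it learns is accumulated position by position in a commutative way. We formalize this observation.

\subsection{Definition}

Let $B$ be a finite set, whose elements are called \emph{flags}, and let $H$ be a finite abelian group. Consider maps $\beta_i:A\to2^B$ and $\gamma_i:A\to H$ for $1\leq i\leq n$. We say that a letter $a$ \emph{raises} the flags of $\beta_i(a)$ at position $i$. For $w\in A^n$, we let
\[
  \varphi(w)=\Bigl(\,\bigcup_i\beta_i(w_i),\ \sum_i\gamma_i(w_i)\Bigr).
\]
We call $\varphi$ a \emph{sketch} for length $n$ if $\varphi(w)=\varphi(w')$ implies $\alpha(w)=\alpha(w')$ for all $w,w'\in A^n$. Its \emph{size} is $|B|+\log|H|$. It is an \emph{$m$-sketch} if $mH=0$.

\begin{lemma}\label{lem:sketch}
There is a constant $c$ with the following property. If $L$ has $\MOD_m$ circuits of size $s$, then every length $n$ has an $m$-sketch of size $O(s(n+c))$. If $L$ has threshold circuits of size $s$ with polynomial weights, then every length $n\geq2$ has a sketch of size $O(s(n+c)\log n)$.
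\end{lemma}

\begin{proof}
For each gate, we record the contribution of the wires that come directly from inputs. For an OR gate, this is a flag, raised when one of these inputs is true. For an AND or a NOT gate, it is a flag raised when one of them is false. For a $\MOD_m$ gate, it is a sum modulo $m$. For a threshold gate, it is an integer sum of polynomial magnitude, which is determined by its residue modulo some $q=n^{O(1)}$. By induction on the gates, these data determine the output.

Now choose finitely many contexts $(x,y)$ that distinguish all elements of $M$, and let $c$ be the largest value of $|xy|$. For each of them, hardwire $x$ and $y$ in the circuit for length $n+|xy|$. The data of all these circuits together form the desired sketch.
\end{proof}

\subsection{Collisions}

The next lemma produces two words with the same image, while leaving us free to choose most of their letters. This freedom requires some care, because flags cannot be cancelled.

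\begin{lemma}\label{lem:coll}
Consider a sketch, $N$ positions called \emph{slots}, and two letters $a\neq b$.
\begin{enumerate}
\item One can \emph{reserve} at most $|B|$ slots, and prescribe $a$ or $b$ for each of them, so that the following holds. Every flag raised by $a$ or $b$ at an unreserved slot is raised by the prescribed letter at some reserved slot to its right.
\item If the size is less than $N-\log(N+1)$, there are $t\geq1$, a set $D$ of $2t$ unreserved slots, and two assignments $\xi,\xi':D\to\{a,b\}$ with the following properties. They differ at every slot of $D$, and each takes the value $a$ exactly $t$ times. Moreover, $\alpha(w)=\alpha(w')$ whenever $w$ and $w'$ carry $\xi$ and $\xi'$ on $D$, agree outside $D$, and carry the prescribed letters at the reserved slots to the right of $\min D$.
\end{enumerate}
The symmetrical statement, with left and right exchanged, also holds.
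\end{lemma}

\begin{proof}
Scan the slots from right to left. When $a$ or $b$ raises a flag that no reserved slot has raised so far, reserve the current slot and prescribe such a letter. This proves the first assertion.

There are at least $2^{N-|B|}>(N+1)|H|$ ways to assign $a$ or $b$ to the unreserved slots. Two of them have the same sum in $H$ and the same number of $a$'s. Let $D$ be the set of slots where they differ, and let $\xi,\xi'$ be their restrictions to $D$. Since $H$ is a group, $\xi$ and $\xi'$ have the same sum. Hence, so have $w$ and $w'$. Every flag that $w$ or $w'$ raises in $D$ is raised in both words at a reserved slot to the right of $\min D$. Therefore, $\varphi(w)=\varphi(w')$.
\end{proof}

\section{The classification}\label{sec:main}

\subsection{Statement}

\begin{theorem}\label{thm:mod}
Let $L$ be a regular language and $m\geq2$. Exactly one of the following cases occurs for $\MOD_m$ circuits.
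\begin{enumerate}
\item \cCm{} holds, and $L$ has circuits of size $O(1)$.
\item \cEm{} and \cT{} hold but \cCm{} fails. Then $L$ has circuits of size $O(\log n\log\log n)$ and needs size $\Omega(\log n)$.
\item \cEm{} holds but \cT{} fails. Then $L$ has circuits of size $O(\sqrt n)$ and needs size $\Omega(\sqrt n)$.
\item \cEm{} fails. Then $L$ has circuits of size $O(n)$ and needs size $\Omega(n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:thr}
Let $L$ be a regular language, and consider threshold circuits with polynomial weights. If \cE{} holds, then $L$ has circuits of size $O(\log n\log\log n)$. Otherwise, $L$ needs size $\Omega(n/\log n)$.
\end{theorem}

Together with Lemma~\ref{lem:dec}, the two theorems have the following consequence.

\begin{corollary}
Given a regular language, one can decide which case of Theorems~\ref{thm:mod} and~\ref{thm:thr} applies. Moreover, the language has polynomial-weight threshold circuits of size $o(n/\log n)$ if and only if it has $\MOD_m$ circuits of size $o(n)$ for some $m$.
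\end{corollary}

\begin{remark}
The lower bound of Theorem~\ref{thm:thr} holds for all gates whose output is a function of one sum with polynomial integer weights, since the proof of Lemma~\ref{lem:sketch} uses nothing else. In particular, combining threshold and modular gates does not change the gap.
\end{remark}

\subsection{Application to concrete languages}

All four cases of Theorem~\ref{thm:mod} occur for every $m$. The language $A^*aA^*$ falls in the first one.

For $c^*ac^*bc^*$, every loop that contains $a$ or $b$ is mapped to the zero of $M$. Conditions \cEm{} and \cT{} follow at once. On the other hand, \cCm{} fails because $a$ and $b$ cannot be swapped. This is the second case.

For $a^*b^*$, a loop containing both letters is mapped to zero, so \cEm{} holds. If $z=a^d$ and $z'=b^d$, then $\alpha(zz')$ is not zero, whereas $\alpha(z\langle b\rangle)$ is. Hence, \cT{} fails. Thus, $a^*b^*$ has complexity $\Theta(\sqrt n)$ with modular gates, and it has threshold circuits of size $O(\log n\log\log n)$.

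Finally, consider $c^*a\{a,b,c\}^*$. We may take $d=1$. Equation~\eqref{eq:e2} fails for $z=ab$, $x=c$ and $y$ empty, so this is the fourth case. This language also shows that the lower bound of Theorem~\ref{thm:thr} is attained. Cut the input into blocks of length about $\log n$. For each block, one gate tests whether it contains a letter other than $c$. A second gate, whose weights are decreasing powers of $2$, tests whether the first such letter is $a$. The results are combined by $O(n/\log n)$ further gates.

\subsection{Proof of Theorems~\ref{thm:mod} and~\ref{thm:thr}}

The proof has three parts. We first show that the failure of a condition rules out small sketches. Then we show that, when the conditions hold, $\alpha(w)$ is determined by a small amount of information about $w$. Finally, we build circuits that compute this information.

\medskip
\head{From small sketches to the conditions.} Recall that the size of a family of circuits is nondecreasing. By Lemma~\ref{lem:sketch}, all our lower bounds thus follow from the next proposition.

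\begin{proposition}\label{prop:lower}
Each of the following bounds holds for the lengths $n$ in some infinite arithmetic progression.
\begin{enumerate}
\item If \cE{} fails, then sketches have size $\Omega(n)$.
\item If \cEm{} fails, then $m$-sketches have size $\Omega(n)$.
\item If \cT{} fails, then $m$-sketches have size $\Omega(\sqrt n)$.
\item If \cCm{} fails, then $m$-sketches have size $\Omega(\log n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix words that witness the failure, and a multiple $\lambda$ of $d$ that is much larger than their lengths. A \emph{cell} is an interval of $2\lambda$ positions, and its \emph{slot} is the position of rank $\lambda+1$ in it. A \emph{frame} is a pair $(x,y)$ of words of length at least $d$ such that $|x|\equiv0$ and $|y|\equiv-1$. To apply it to a cell, we pad $x$ and $y$ to lengths $\lambda$ and $\lambda-1$ and write them on the two sides of the slot. A cell with the letter $c$ in its slot then has image $\alpha(xcy)$. In the first three assertions, our words consist of $N$ cells and possibly a margin of fixed length. We write $\sigma$ for the size of the sketch.

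\smallskip\noindent\emph{Assertion 1.} Let $z=au$ be a loop mixing $a$ with $b$ for which \cE{} fails. Clearly, $a\neq b$. Write $z=u_1bu_2$ with $|u_1|\equiv0$, and let $e=\alpha(z)$ and $g=\alpha(z\langle b\rangle)$. The \emph{$a$-frame} $(z,uz)$ gives the image $e$ around $a$ and the image $g$ around $b$. The \emph{$b$-frame} $(zu_1,u_2z)$ gives the image $e$ around $b$ and an element of $eMe$ around $a$. In particular, a cell can be given the image $e$ whether its slot carries $a$ or $b$.

We assume that $\sigma<N-\log(N+1)$ and apply Lemma~\ref{lem:coll}. It suffices to derive a contradiction. There are three cases.

Suppose that \eqref{eq:e1} fails. We use no margin. Let $w$ and $w'$ carry $\xi$ and $\xi'$ on $D$, the prescribed letters at the reserved slots, and $a$ at the other slots. In both words, give a cell the $a$-frame or the $b$-frame according to the letter of $w$ in its slot. Then $\alpha(w)=e$, and $\alpha(w')$ is a product of elements of $eMe$, one of which is $g$. Since $\alpha(w)=\alpha(w')$, the element $g$ is invertible in $eMe$. Hence $g^\omega=e$, a contradiction.

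Suppose that \eqref{eq:e1} holds and that \eqref{eq:e2} fails for $x,y$. We put a margin of length $|x|$ before the cells. Let $p=\min D$. By symmetry between $\xi$ and $\xi'$, we may assume that $\xi(p)=a$. In both words, fill all positions before $p$ with a padding of $x$, and fill the rest of the cell of $p$ with a padding of $yz$. Give the $a$-frame to the other cells whose slot is in $D$. Give the image $e$ to all remaining cells after $p$, respecting the prescribed letters. In $D\setminus\{p\}$, the assignment $\xi$ has $t$ letters $b$, and $\xi'$ has $t-1$. We obtain
\[
  \alpha(xay)\,e\,g^{t}=\alpha(xby)\,e\,g^{t-1}.
\]
As $g$ is invertible in $eMe$, this yields \eqref{eq:e2}, a contradiction.

If \eqref{eq:e1} holds and \eqref{eq:e3} fails, we use the symmetrical form of Lemma~\ref{lem:coll}, with a margin of length $|x|+1$ after the cells. We write a padding of $x$ after $p=\max D$, and a padding of $zy$ in the part of its cell that precedes $p$. The same argument gives $g^t\,e\,\alpha(yax)=g^{t-1}e\,\alpha(ybx)$, and therefore \eqref{eq:e3}.

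\smallskip\noindent\emph{Assertion 2.} By Assertion 1, we may assume that \cE{} holds. Thus, for some loop as above, the order $o$ of $g$ in $eMe$ does not divide $m$. We use a standard estimate of character sums.

Reserve slots as in Lemma~\ref{lem:coll}, write the prescribed letters in them, and give their cells the image $e$. Give the $a$-frame to the other cells, and let $F$ be the set of their slots. For $\eta\in\{0,1\}^F$, write $b$ in the slots $p$ such that $\eta_p=1$, and $a$ in the others. The resulting word has image $g^{|\eta|}$, where $|\eta|=\sum_p\eta_p$ and $g^0=e$. Its flags do not depend on $\eta$.

Let $\zeta=\exp(2\pi i/o)$ and $\delta_p=\gamma_p(b)-\gamma_p(a)$. By definition of a sketch, $\zeta^{|\eta|}=f(\sum_p\eta_p\delta_p)$ for some function $f:H\to\mathbb C$ with $|f|\leq1$. Expand $f=\sum_\chi\hat f(\chi)\chi$ over the characters of $H$, so that $|\hat f(\chi)|\leq1$. Multiplying by $\zeta^{-|\eta|}$ and averaging over $\eta$, we get
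\[
  1=\sum_\chi\hat f(\chi)\prod_{p\in F}\frac{1+\chi(\delta_p)\zeta^{-1}}{2}.
\]
Since $\chi(\delta_p)^m=1$ and $\zeta^m\neq1$, the number $\chi(\delta_p)\zeta^{-1}$ is a root of unity other than $1$, of order dividing $om$. Therefore, $1\leq|H|\cos(\pi/(om))^{N-|B|}$, and $\sigma=\Omega(N)$.

\smallskip\noindent\emph{Assertion 3.} Let $z=au$, $z'=bv$ and $y$ violate \eqref{eq:t}. We use the following bound on the Davenport constant (see \cite[Theorem~1.1]{agp}): if $mH=0$, then every sequence of at least $m(1+\ln|H|)$ elements of $H$ has a nonempty subsequence with sum zero.

For each flag, mark the leftmost slot where $a$ raises it and the rightmost slot where $b$ raises it, when they exist. At most $2\sigma$ slots are marked, so there is a set $I$ of at least $(N-2\sigma)/(2\sigma+1)$ consecutive unmarked slots. Assume that $\sigma\leq\varepsilon\sqrt N$, for a small constant $\varepsilon$ and a large $N$. Then $|I|\geq m(1+\ln|H|)$, and there is a nonempty set $D\subseteq I$ such that $\sum_{p\in D}(\gamma_p(b)-\gamma_p(a))=0$.

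Let $w$ carry $a$ in all slots up to $\max I$ and $b$ in the later slots. Use the frame $(z,uz)$ for the slots before $\max I$, the frame $(z,uzyz')$ for $\max I$, and the frame $(z',vz')$ afterwards. Let $w'$ be obtained from $w$ by writing $b$ in the slots of $D$. The two words have the same sum in $H$. A flag raised by $a$ in $D$ is also raised by $a$ at a marked slot before $I$. A flag raised by $b$ in $D$ is also raised by $b$ at a marked slot after $I$. Both words carry these letters there, so they have the same flags. Consequently,
\[
  \alpha(zyz')=\alpha(z\langle b\rangle)^{|D|}\,\alpha(zyz').
\]
Iterating this equality $\omega$ times gives \eqref{eq:t}, a contradiction. Hence $\sigma=\Omega(\sqrt N)$.

\smallskip\noindent\emph{Assertion 4.} Let $x_0,\dots,x_j$ violate \cCm{} with the letter sequences $c_1,\dots,c_j$ and $c'_1,\dots,c'_j$. Take $n=|x_0|+1+\lambda(N-1)+|x_j|$, and consider the $N$ positions $p=|x_0|+1+\lambda i$ for $0\leq i<N$. There are at most $2^{|A|\sigma}$ possible pairs of maps $(\beta_p,\gamma_p)$. If $N>j2^{|A|\sigma}$, then $j$ of these positions have the same pair. Pad $x_0,\dots,x_j$ so that the two letter sequences land on these positions. The resulting words have the same flags and the same sum, but different images. This is impossible, so $\sigma=\Omega(\log N)$.
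\end{proof}

\head{From the conditions to invariants.} Let $w$ be a word of length $n$ and $r$ a residue modulo $d$. An \emph{$r$-position} is a position $i\equiv r$ such that $d<i\leq n-d$. For $C\subseteq A$, let $P_{r,C}(w)$ be the set of $r$-positions carrying a letter of $C$. The sets $P_{r,\{a\}}(w)$ are the \emph{occurrence sets} of $w$. The symmetric differences
\[
  \partial P_{r,C}(w)=P_{r,C}(w)\mathbin{\triangle}\bigl(P_{r,C}(w)+d\bigr)\subseteq\{1,\dots,n\}
\]
are its \emph{boundary sets}. They record where the $r$-positions enter and leave $C$, and $\partial P_{r,C}(w)$ determines $P_{r,C}(w)$. The \emph{tag} of $w$ consists of its first $d$ letters, its last $d$ letters, and the sizes of its occurrence sets modulo $m$. We fix
\[
  h=|M|^2+1\qquad\text{and}\qquad k=2h|A|^2 .
\]
A set is \emph{small} if it has at most $k$ elements. Two words \emph{agree on small occurrence sets} if, whenever an occurrence set is small for one of them, it is the same for the other. Agreement on small boundary sets is defined in the same way.

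\begin{proposition}\label{prop:inv}
Let $w,w'$ have the same length and the same tag. Then $\alpha(w)=\alpha(w')$ in each of the following cases.
\begin{enumerate}
\item \cEm{} holds and $w,w'$ agree on small boundary sets.
\item \cEm{} and \cT{} hold and $w,w'$ agree on small occurrence sets.
\item \cCm{} holds, $|w|\geq(2m+6)d$, and the same occurrence sets are empty for $w$ and $w'$.
\end{enumerate}
\end{proposition}

The hypotheses concern each residue separately. By changing one residue class at a time, we may thus assume that $w$ and $w'$ differ only at $r$-positions, for a single $r$ that we now fix. Call two words \emph{comparable} if they have the same length, differ only at $r$-positions, and contain each letter the same number of times modulo $m$.

Two distinct letters $a,b$ \emph{alternate} in $w$ if there are $r$-positions $i_1<j_1<\dots<i_h<j_h$ such that one of these letters is carried by $i_1,\dots,i_h$ and the other by $j_1,\dots,j_h$. This defines a graph $G(w)$ on $A$. The first two cases of Proposition~\ref{prop:inv} rest on Lemma~\ref{lem:main} below. The idea is that an edge of $G(w)$ provides a mixing loop, which lets us exchange its two letters anywhere else. We cannot modify the loops that we are using. For this reason, we perform the changes in two stages, first with the loops of $w$ and then with those of $w'$.

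We pump both words at the same places. For comparable words $w,w'$, a \emph{repeat} is a pair of $r$-positions $i<i'$ such that
\[
  \alpha(w[1,i))=\alpha(w[1,i'))\qquad\text{and}\qquad\alpha(w'[1,i))=\alpha(w'[1,i')).
\]
Any $h$ distinct $r$-positions include a repeat. The \emph{loops of the repeat} are $z=w[i,i')^\omega$ and $\tilde z=w'[i,i')^\omega$. They satisfy $\alpha(w[1,i)z)=\alpha(w[1,i))$ and $\alpha(w'[1,i)\tilde z)=\alpha(w'[1,i))$. Hence, we may insert $z^m$ in $w$ and $\tilde z^m$ in $w'$ just before position $i$, and we may do so for several repeats at once. The new words are comparable and have the same images as the old ones.

\begin{lemma}\label{lem:main}
Assume that \cEm{} holds, and let $w,w'$ be comparable. Suppose that, for every $i$, the letters $w_i$ and $w'_i$ are connected both in $G(w)$ and in $G(w')$. Then $\alpha(w)=\alpha(w')$.
\end{lemma}

\begin{proof}
Let $F$ and $F'$ be spanning forests of $G(w)$ and $G(w')$. For each edge $f$ of $F$, consider positions $i_1<j_1<\dots<i_h<j_h$ that witness it. Let $a_f$ and $b_f$ be the letters of $w$ at $i_1$ and $j_1$. Choose a repeat among $i_1,\dots,i_h$, and insert the $m$-th powers of its loops. We call the inserted interval the \emph{block of $f$}. The word $z_f$ inserted in $w$ is a loop mixing $a_f$ with $b_f$. Do the same for the edges of $F'$, with the roles of $w$ and $w'$ exchanged.

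Let $W$ and $W'$ be the resulting words. Their blocks are pairwise disjoint, and each starts at an $r$-position. At every position, the letters of $W$ and $W'$ are connected both in $F$ and in $F'$. Let $V$ be the word that agrees with $W$ on the blocks of $F$ and with $W'$ elsewhere. We prove that $\alpha(W)=\alpha(V)$.

Let $g_f=\alpha(z_f\langle b_f\rangle)$. By \cEm, this element is invertible in the monoid $\alpha(z_f)M\alpha(z_f)$, and $g_f^m=\alpha(z_f)$. Consider a word $U$ of length $|W|$ and integers $\nu=(\nu_f)_{f\in F}$. We define $\mathrm{val}(U,\nu)$ as the image of $U$ after the block of each $f\in F$ has been replaced by a word of image $g_f^{\nu_f}$. We take these words to be positive powers of $z_f\langle b_f\rangle$, so their lengths are multiples of $d$. We have $\mathrm{val}(W,0)=\alpha(W)$.

Suppose that $U$ carries $b_f$ at an $r$-position outside the blocks of $F$. Replacing this letter by $a_f$ and adding $1$ to $\nu_f$ does not change $\mathrm{val}(U,\nu)$. Indeed, this is \eqref{eq:e2} if the position precedes the block of $f$, and \eqref{eq:e3} if it follows the block. The conditions on lengths hold because the block also starts at an $r$-position. Conversely, we may replace $a_f$ by $b_f$ and subtract $1$ from $\nu_f$.

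By such moves along the edges of $F$, we transform $W$ into $V$. We get $\alpha(W)=\mathrm{val}(V,\nu)$ for some $\nu$. Deleting an edge $f$ cuts its tree into two parts. Let $A_f$ be the part that contains $a_f$. A move along $f$ changes $\nu_f$ and the number of letters of $A_f$ in the word by the same amount. The other moves change neither. Hence, $\nu_f$ is the difference between the numbers of letters of $A_f$ in $V$ and in $W$. This is a multiple of $m$, because $w$ and $w'$ are comparable and all blocks carry $m$-th powers. It follows that $\mathrm{val}(V,\nu)=\alpha(V)$.

Finally, $V$ agrees with $W'$ on the blocks of $F'$, and these two words are comparable. The same argument, applied with $F'$, gives $\alpha(W')=\alpha(V)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Recall that $w$ and $w'$ are now comparable.

\smallskip\noindent\emph{Case 1.} Let $C$ be a connected component of $G(w)$. The set $P_{r,C}(w)$ is a union of maximal runs of consecutive $r$-positions. Each run, except possibly the last one, is followed by an $r$-position whose letter is not in $C$. If there were more than $h|A|^2$ runs, then $h$ of them would end with the same letter $a\in C$ and be followed by the same letter $b\notin C$. These letters would alternate, which is impossible.

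Each run contributes two elements to $\partial P_{r,C}(w)$, so this set is small. By hypothesis, it follows that $P_{r,C}(w)=P_{r,C}(w')$. As this holds for every component $C$, the letters $w_i$ and $w'_i$ are always connected in $G(w)$. By symmetry, they are also connected in $G(w')$. We conclude by Lemma~\ref{lem:main}.

\smallskip\noindent\emph{Case 2.} Let $\Phi$ be the set of letters carried by more than $k$ of the $r$-positions. It is the same for both words. Thus, the following property holds.
\begin{quote}
$(*)$ The words are comparable, each letter of $\Phi$ is carried by at least $h$ of the $r$-positions in each word, and $w_i\neq w'_i$ implies $w_i,w'_i\in\Phi$.
\end{quote}
Let $a,b\in\Phi$ be distinct. We insert factors in both words so that $a$ and $b$ alternate in the first one, while preserving $(*)$ and both images.

Choose a repeat $(i,i')$ among the $r$-positions where $w$ carries $a$, with loops $z,\tilde z$. Choose a repeat $(j,j')$ among those where $w$ carries $b$, with loops $z',\tilde z'$. By symmetry between $a$ and $b$, we may assume that $i<j$. Before position $i$, insert $z\langle b\rangle^{\omega mh}$ in $w$ and $\tilde z^{3\omega mh}$ in $w'$. Before position $j$, insert $(z')^m$ in $w$ and $(\tilde z')^m$ in $w'$.

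The image of $w'$ does not change. Let $x=w[1,i)$ and $y=w[i,j)$. By \cT{} and the definition of repeats,
\[
  \alpha\bigl(x\,z\langle b\rangle^{\omega mh}\,y\,(z')^m\bigr)=\alpha(x\,z\,y\,z')=\alpha(xy).
\]
Hence, the image of $w$ does not change either. The inserted words are $m$-th powers of matching lengths. The only new pair of letters facing each other is $(b,w'_i)$, and $w'_i\in\Phi$ since $w_i=a\in\Phi$. Thus, $(*)$ is preserved. Each copy of $z\langle b\rangle$ carries $a$ and then $b$ at $r$-positions, so $a$ and $b$ now alternate.

Further insertions do not destroy alternations. We may therefore repeat the construction for all pairs of letters of $\Phi$, and then for the second word. In the end, $\Phi$ is a clique in both graphs, and Lemma~\ref{lem:main} applies.

\smallskip\noindent\emph{Case 3.} By \cCm{} with $j=2$, we may swap the letters at two $r$-positions whose distance is at least $2d$. There are at least $2m+4$ such positions, so these swaps generate all their permutations. It remains to adjust the numbers of occurrences.

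If these numbers differ in $w$ and $w'$, then some letter $a$ has at least $m$ occurrences too many at the $r$-positions of $w$, and some letter $b$ has at least $m$ too few. Both words have the same letters at $r$-positions, so $w$ has at least $m+1$ letters $a$ and one letter $b$ there. We move these $m+2$ letters to $r$-positions at pairwise distance at least $2d$. By \cCm, we may then change $m$ of the letters $a$ into $b$. This preserves the hypotheses and brings the counts closer. We conclude by induction.
\end{proof}

\head{From invariants to circuits.} A circuit of size $O(n)$ simulates any finite automaton, which gives the upper bound in the fourth case of Theorem~\ref{thm:mod}. The first case follows from Proposition~\ref{prop:inv}: a constant number of gates computes the tag and tests which occurrence sets are empty.

For the other bounds, say that a circuit \emph{lists} a set $Y(w)$ of positions if it decides whether $Y(w)$ is small and, when it is, outputs its elements in binary. We first check that this is all we need.

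\begin{lemma}\label{lem:list}
Let $Y_1,\dots,Y_q$ be the occurrence sets, or the boundary sets. Assume that two words with the same length and tag have the same image whenever they agree on the small sets among $Y_1,\dots,Y_q$. If each $Y_j$ is listed by circuits of size $O(f(n))$, then $L$ has circuits of size $O(f(n)+\log n)$. This holds for $\MOD_m$ circuits and for threshold circuits with polynomial weights.
\end{lemma}

\begin{proof}
In both models, $O(\log n)$ gates compute the tag. Let $\tau(w)$ consist of the tag and of the indices $j$ for which $Y_j(w)$ is small. The \emph{skeleton} of $w$ is the word of length $|w|$ whose $i$-th letter is the set of all $j$ such that $Y_j(w)$ is small and contains $i$.

For each value $\tau$, let $K_\tau$ be the set of skeletons of the words $w\in L$ with $\tau(w)=\tau$. It is regular, since an automaton reading a skeleton can guess $w$ and check these properties. By hypothesis, $w\in L$ if and only if its skeleton belongs to $K_{\tau(w)}$.

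A skeleton has at most $qk$ letters other than $\emptyset$. A deterministic automaton for $K_\tau$ reads a factor $\emptyset^\ell$ in a way that depends only on $\ell$ up to a fixed threshold and modulo a fixed period. It thus suffices to sort a constant number of binary integers, to subtract consecutive ones, and to compare and reduce the differences with respect to constants. This takes $O(\log n)$ gates.
\end{proof}

We use the following construction of G\"oller and Manuel. Its counting part is based on a result of Friedman~\cite{friedman}.

\begin{lemma}[\cite{gm2}]\label{lem:gm}
For every fixed $k$, there are circuits of size $O(\log N\log\log N)$ with unbounded fan-in AND, OR and NOT gates that decide whether an input $y\in\{0,1\}^N$ has at most $k$ ones and, if so, output their positions in binary.
\end{lemma}

Lemma~\ref{lem:gm} lists the occurrence sets. With Proposition~\ref{prop:inv} and Lemma~\ref{lem:list}, this gives the upper bound in the second case of Theorem~\ref{thm:mod}. It does not directly list the boundary sets, because the bits that indicate a boundary are not inputs, and computing all of them would take linearly many gates. The two remaining upper bounds follow from the next proposition, where we take $m=2\omega$ for Theorem~\ref{thm:thr}.

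\begin{proposition}\label{prop:bound}
Every boundary set is listed by $\MOD_m$ circuits of size $O(\sqrt n)$, and by threshold circuits of size $O(\log n\log\log n)$ with polynomial weights.
\end{proposition}

\begin{proof}
Fix $r$ and $C$. Let $x_1,\dots,x_N$ be the inputs ``$w_i\in C$'' for the successive $r$-positions $i$. Let $x_0=x_{N+1}=0$, and let $\Delta_i=x_i-x_{i-1}$ for $1\leq i\leq N+1$. Up to an affine change of indices, which costs $O(\log n)$ gates, we have to list the support of $\Delta$. Note that a linear form in $\Delta$ is a linear form in the inputs. We first compute a candidate, which is correct if the support is small. Then we verify it.

\smallskip\noindent\emph{The candidate.} We simulate the circuit of Lemma~\ref{lem:gm} on the bits $y_i=|\Delta_i|$, under the assumption that at most $k$ of them are ones. By De Morgan's laws, it suffices to compute, for each gate, a disjunction $\bigvee_{i\in I}y_i$ and a disjunction $\bigvee_{i\in J}\neg y_i$. The latter is true if $|J|>k$, and it costs $O(1)$ gates otherwise. The former states that $\Delta$ is not zero on $I$.

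By the invertibility of Vandermonde matrices, this holds if and only if $\sum_{i\in I}i^j\Delta_i\neq0$ for some $j<k$. Such a test takes $O(1)$ threshold gates with polynomial weights.

With modular gates, we use the fact that any one of at most $k$ distinct integers is distinguished from the others by at most $k$ binary digits. Thus, $\Delta$ is not zero on $I$ if and only if its sum over some subset of $I$, defined by prescribing at most $k$ digits, is nonzero modulo $m$. This takes $(\log n)^{O(1)}$ gates.

We sort the output and reject it unless it is a sequence $p_1<\dots<p_t$ in $[1,N+1]$ with $t\leq k$ even. Let $x'$ be the indicator of $[p_1,p_2)\cup\dots\cup[p_{t-1},p_t)$, and let $\Delta'$ be its sequence of differences. Its nonzero entries are $\Delta'_{p_l}=(-1)^{l+1}$. The support of $\Delta$ is small if and only if the candidate is not rejected and $x=x'$. In this case, the support is $\{p_1,\dots,p_t\}$. It remains to test whether $x=x'$. We may build a separate test for each value of $t$.

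\smallskip\noindent\emph{Verification with threshold gates.} We check that
\begin{equation}\label{eq:mom}
  \sum_i i^j\Delta_i=\sum_{l=1}^t(-1)^{l+1}p_l^{\,j}\qquad\text{for $1\leq j\leq t+1$.}
\end{equation}
These equalities hold if $x=x'$. The converse is the classical sign-change argument for moments. By summation by parts, \eqref{eq:mom} implies that $\sum_iQ(i)(x_i-x'_i)=0$ for every polynomial $Q$ of degree at most $t$. Take $Q(i)=\prod_l(i-p_l+\frac12)$. It is negative where $x'_i=1$ and positive where $x'_i=0$. All terms of the sum are therefore nonnegative, and they vanish only if $x=x'$.

Both sides of \eqref{eq:mom} have magnitude $n^{O(1)}$. After adding a constant to both, we compute the left one in binary with $O(\log n)$ gates. It suffices to compare the two sides modulo every prime $q\leq c\log n$, for a large enough constant $c$. There are $O(\log n/\log\log n)$ such primes. To reduce an integer with $O(\log n)$ digits modulo $q$, we first add its digits with the weights $2^j\bmod q$. The sum is $O(\log^2n)$, so $O(\log\log n)$ threshold gates compute it in binary. The rest is a constant number of arithmetic operations on integers with $O(\log\log n)$ digits, which take $O((\log\log n)^2)$ gates. The total is $O(\log n\log\log n)$.

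\smallskip\noindent\emph{Verification with modular gates.} We use sums along the lines of a grid, as in the array codes of Blaum and Roth~\cite{br}. Let $p$ be a prime factor of $m$, and let $R=O(\sqrt n)$ be a power of $2$ such that $R^2>N+1$. Write each index as $R\rho+\kappa$, with a \emph{row} $\rho$ and a \emph{column} $\kappa$ in $[0,R)$. Sequences are extended by zeros.

The sequence $\Delta$ vanishes on a given row if and only if $x$ is constant on a given interval, which $O(1)$ gates can test. With $O(R)$ gates, we check that $\Delta$ vanishes on all but at most $k$ rows. Then $E=\Delta-\Delta'$ vanishes on all but at most $2k$ rows. Next, we check that
\begin{equation}\label{eq:lines}
  \sum_{\kappa+j\rho=c}E_{R\rho+\kappa}\equiv0\pmod p\qquad\text{for $0\leq j<2k$ and $0\leq c<2kR$.}
\end{equation}
Each of these $O(R)$ congruences takes $O(1)$ gates. Indeed, the contribution of $\Delta$ is linear in the inputs. For that of $\Delta'$, write $p_l=R\rho_l+\kappa_l$ and compute the integers $\kappa_l+j\rho_l$ in binary, once and for all, with their negated digits. Then one AND gate tests whether $\kappa_l+j\rho_l=c$.

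All checks succeed if $x=x'$. Conversely, assume that they succeed, and let $E_\rho(X)=\sum_\kappa E_{R\rho+\kappa}X^\kappa\in\mathbb F_p[X]$. By \eqref{eq:lines},
\[
  \sum_\rho(X^\rho)^j\,E_\rho(X)=0\qquad\text{for $0\leq j<2k$.}
\]
At most $2k$ of the polynomials $E_\rho$ are nonzero, and the elements $X^\rho$ of $\mathbb F_p(X)$ are distinct. This is a Vandermonde system, so every $E_\rho$ is zero. Taking partial sums, we get $x_i\equiv x'_i\pmod p$ for all $i$. Since these numbers are bits, $x=x'$.
\end{proof}

All the bounds of Theorems~\ref{thm:mod} and~\ref{thm:thr} are now proved. The four conditions in Theorem~\ref{thm:mod} cover all possibilities, and they exclude one another because the corresponding bounds are incompatible.

\section{Threshold gates with arbitrary weights}\label{sec:real}

The bound on the weights is essential in Theorem~\ref{thm:thr}: one gate with exponential weights recognizes $c^*a\{a,b,c\}^*$. We now allow arbitrary real weights. In return, we assume that $L$ has a \emph{neutral letter}, that is, a letter $c$ such that $\alpha(c)$ is the identity of $M$.

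Condition \cS{} holds when
\[
  \alpha(z\,x\,a\,y\,z')=\alpha(z\,a\,x\,y\,z')
\]
for every letter $a$, all words $x,y$, and all words $z,z'$ that contain $a$ and have idempotent images. It is decidable, by the argument of Lemma~\ref{lem:dec}. We shall see that, under \cS, the image of a word is determined by letter counts and by the first and last few occurrences of each letter. Amarilli, Labb\'e and Paperman~\cite{alp} use the same information to evaluate products in logarithmic space when the letters arrive out of order.

\begin{theorem}\label{thm:real}
Let $L$ be a regular language with a neutral letter, and consider threshold circuits with real weights. If \cS{} holds, then $L$ has circuits of size $O(\log^2n)$. Otherwise, $L$ needs size $\Omega(n/\log n)$.
\end{theorem}

\begin{proof}
Suppose first that \cS{} fails for $a,x,y,z,z'$. Write $z=z_1az_2$ and $z'=z'_1az'_2$. We encode a vector $\eta\in\{0,1\}^N$ and an index $t\leq N$ by a word made of $N$ factors of the form $u\,\square\,v\,\square\,u'$. The words $u,v,u'$ are completed with neutral letters to a fixed length. The two boxes of the $i$-th factor carry $(a,c)$ if $\eta_i=0$, and $(c,a)$ otherwise. The triple $(u,v,u')$ is
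\[
  (z_1,\varepsilon,z_2)\ \text{ if $i<t$,}\qquad(z,x,yz')\ \text{ if $i=t$,}\qquad(z'_1,\varepsilon,z'_2)\ \text{ if $i>t$,}
\]
where $\varepsilon$ is the empty word. The image of the encoding is $\alpha(zaxyz')$ if $\eta_t=0$, and $\alpha(zxayz')$ otherwise. We add a context that distinguishes these two elements. A circuit for $L$, on a length $O(N)$, then computes $\eta_t$ or its negation.

We conclude by the usual counting argument for threshold networks~\cite{bh}. Each letter of the encoding depends on $\eta$ only or on $t$ only. Hence, the contribution of the inputs to a gate has the form $\Lambda(\eta)+\theta(t)$. Order the $s$ gates topologically, and fix the values of the first $j-1$ gates for all $t$. For each $t$, the $j$-th gate now compares $\Lambda(\eta)$ with a number that depends only on $t$. Its $N$ values thus form one of at most $N+1$ sequences. Altogether, there are at most $(N+1)^s$ tables of values. Since the table determines $\eta$, we get $s\geq N/\log(N+1)$.

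Suppose now that \cS{} holds, and let $\ell=|M|+1$. In a word $w$, mark the first $\ell$ and the last $\ell$ occurrences of each letter. Among the prefixes that end just before the first $\ell$ occurrences of $a$, two have the same image. Hence, we may insert a word $z$, containing $a$ and with idempotent image, before the $\ell$-th occurrence of $a$ without changing the image of the prefix. Symmetrically, we may insert such a word $z'$ after the $\ell$-th last occurrence. By \cS, an unmarked $a$ may then be moved to any place between these two occurrences, after which we remove $z$ and $z'$.

In this way, we gather the unmarked occurrences of each letter just after its $\ell$-th occurrence. It follows that $\alpha(w)$ is determined by the subword of marked occurrences and by the letter counts up to a fixed threshold and modulo a fixed period. The counts take $O(\log n)$ gates. It remains to find the marked positions.

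For a set $I$ of positions, one gate computes any given binary digit of the first $i\in I$ such that $w_i=a$. It gives the test $w_i=a$ the weight $2^{n-i}$ or $-2^{n-i}$, according to that digit of $i$, and checks that the sum is at least $1$. All digits are $0$ if there is no such $i$. Choose $O(\log n)$ sets $I$ such that, given at most $\ell$ positions and one of them, some set contains this one and none of the others. Uniformly random sets have this property with positive probability, by a union bound. With $O(\log^2n)$ gates, we compute the first occurrence of $a$ in each set. The first $\ell$ occurrences of $a$ in $w$ are the $\ell$ smallest distinct nonzero results, and $O(\log^2n)$ further gates select them. The last occurrences are symmetrical.
\end{proof}

\section{Conclusion}

We classified all regular languages by the size of their $\MOD_m$ circuits, and we determined which of them have sublinear threshold circuits, up to a logarithmic factor, when the weights are polynomial. A single exchange condition on idempotents controls both models. What separates them is the cost of certifying that a word switches alphabets only a bounded number of times.

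Some finer questions are not settled here. Our logarithmic upper bounds lose a factor $\log\log n$, as does the construction of~\cite{gm2} on which they rely. For threshold gates, Theorem~\ref{thm:thr} establishes the gap but does not describe the two sides of it further. In particular, we do not characterize constant size, and we do not separate the languages of complexity $\Theta(n/\log n)$ from those of linear complexity, such as the inner product.

Finally, Theorem~\ref{thm:real} requires a neutral letter. Without one, large weights give new possibilities: two gates recognize $(aa+bb)^*$ by testing a single linear equation. A classification in this setting will have to take such affine constraints into account.

\end{document}
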